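\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Pro}[Def]{Proposition}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Theo}[Def]{Theorem}
\newtheorem{Rem}[Def]{Remark}
\newtheorem{Exp}[Def]{Example}
\newtheorem*{Theo*}{Theorem}

\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\id}{id}

\title[Higher preprojective cuts via Schur's lemma]{Higher preprojective cuts for irreducible subgroups of $\SL_3$ via Schur's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R = \CC[x_1,x_2,x_3]$, and let $G \leq \SL_3(\CC)$ be a finite group of type (C) or (D). Dramburg and Gasanova proved that $R \ast G$ has a $3$-preprojective cut exactly when $9$ divides $|G|$. We give a short proof in which no McKay quiver is computed. By Schur's lemma, a cut has to place the invariants of polynomial degree $m$ in degree $m/3$, and this forces $G$ to contain the center of $\SL_3(\CC)$. Conversely, if $G$ contains the center, then central characters define a cut. The argument applies without change to every irreducible finite subgroup of $\SL_n(\CC)$.
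\end{abstract}

\maketitle

\section{Introduction}
Let $R = \CC[x_1, \ldots, x_n]$, and let a finite group $G \leq \SL_n(\CC)$ act on it by linear substitutions. Up to Morita equivalence, the $n$-Calabi-Yau algebra $R \ast G$ is a quotient $\CC Q_G/I$ of the path algebra of the McKay quiver. A \emph{cut} places the arrows of $Q_G$ in degrees $0$ and $1$ so that this quotient becomes the $n$-preprojective algebra of an $(n-1)$-representation infinite algebra in the sense of \cite{HIO}.

For $n = 2$ every non-trivial group has a cut, which comes from an acyclic orientation of an extended Dynkin diagram. For $n \geq 3$ there are groups with cuts \cite{AIR, HIO, Giovannini} and non-trivial groups without \cite{Thibault}. The case $n=3$ was settled by going through the types (A) to (L) of finite subgroups listed in \cite{YauYu}. Dramburg and Gasanova treated type (A) in \cite{DGA} and types (C) and (D) in \cite{DG}, and Dramburg treated the others in \cite{Dramburg}. The purpose of this article is to give a simpler proof of the main theorem of \cite{DG}.

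\begin{Theo*}[Theorem~\ref{Theo: classification}]
A finite group $G \leq \SL_3(\CC)$ of type (C) or (D) decomposes as $N \rtimes K$ with $N$ abelian and with $K \simeq C_3$ or $K \simeq \mathfrak{S}_3$, respectively. Moreover,
\[ R \ast G \text{ admits a $3$-preprojective cut} \iff 3 \mid |N| \iff 9 \mid |G|. \]
\end{Theo*}

The proof in \cite{DG}, which is the only earlier one known to us, builds $Q_G$ from $Q_N$. For existence, it determines normal forms for the lattices describing $N$, applies the classification of cuts in type (A), and passes to $G$ by theorems of Demonet \cite{Demonet} and Le Meur \cite{LeMeur}. For non-existence, it locates a loop in $Q_G$ by a case analysis of orbits, with $G \simeq \mathfrak{S}_4$ handled separately. It then computes the coefficient of the cube of this loop in the superpotential, and applies the no-loop theorem \cite{NoLoops}.

None of these steps occurs below. As remarked in the introduction of \cite{DG}, the condition $3 \mid |N|$ says that $G$ contains the center of $\SL_3(\CC)$. We show that in this form the theorem depends on irreducibility alone.

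\begin{Theo*}[Theorem~\ref{Theo: irreducible}]
Let $n \geq 2$, and let the finite group $G \leq \SL_n(\CC)$ act irreducibly on $\CC^n$. Then $R \ast G$ admits an $n$-preprojective cut if and only if $G$ contains the center of $\SL_n(\CC)$.
\end{Theo*}

The new part is the proof of necessity. A cut gives a derivation of $R \ast G$, and keeping only the coefficient of $1 \in G$ turns it into a $G$-equivariant derivation of $R$. By Schur's lemma, the latter multiplies all variables by the same scalar. This scalar is $1/n$, since the superpotential has degree $1$. Degrees are integers, so invariants can only occur in polynomial degrees divisible by $n$. Apart from textbook algebra, we rely only on the description of $R \ast G$ by a superpotential \cite{BSW} and its graded version \cite{Giovannini}. Both hold for every finite subgroup of $\SL_n(\CC)$, and this description also underlies \cite{DG}.

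Several ingredients have precedents. The passage from derivations of $R \ast G$ to those of $R$ is an elementary piece of the computation of the Hochschild cohomology of $R \ast G$ by Farinati \cite{Farinati} and by Ginzburg and Kaledin \cite{GK}. The center $R^G$ is used in \cite{Dramburg} to rule out cuts in the presence of certain loops. The cut that we construct is a familiar one: it is the equivariant form of the grading that defines the Beilinson algebra (compare \cite{MM, AIR}), and in types (C) and (D) the same rule is applied to $Q_N$ in \cite{DG}. We apply it to $Q_G$ directly.

\subsection{Outline}
Section~\ref{Sec: Preliminaries} recalls the definitions and the superpotential. Section~\ref{Sec: Irreducible} contains the main argument. In Section~\ref{Sec: C and D} we translate the criterion into the divisibility conditions for types (C) and (D), and give examples.

\section{Preliminaries}\label{Sec: Preliminaries}

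\subsection{Conventions and notation}
Fix $n \geq 2$, a complex vector space $V$ with basis $x_1, \ldots, x_n$, and a finite group $G \leq \SL(V)$. The group acts on the free algebra $F = \CC\langle x_1, \ldots, x_n \rangle$ and on its quotient $R$. The standard grading, in which $V$ has weight $1$ and $G$ has weight $0$, is called \emph{length}. The word \emph{degree} is reserved for the gradings that we want to construct or exclude.

We put $\zeta = \exp(2\pi \sqrt{-1}/n)$ and $z = \zeta \id_V$, so that $z$ generates the center of $\SL(V)$. Neither irreducibility nor the condition $z \in G$ changes on passing to the dual representation, so it is immaterial whether the variables are taken from $V$ or from its dual.

\subsection{Higher representation infinite algebras}
We only need these algebras through the following notion.

\begin{Def}[{\cite[Definition 3.1]{AIR}}]
A nonnegatively graded algebra $\Gamma$ is \emph{bimodule $n$-Calabi-Yau of Gorenstein parameter $1$} if it has a bounded resolution $P_\bullet$ by finitely generated graded projective bimodules with
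\begin{equation}\label{Eq: CY}
P_\bullet \simeq \Hom_{\Gamma^{\mathrm e}}(P_\bullet, \Gamma^{\mathrm e})[n](-1).
\end{equation}
\end{Def}

If in addition every $\Gamma_d$ is finite dimensional, the grading is called \emph{$n$-preprojective}. By \cite[Theorem 4.35]{HIO}, this happens exactly when $\Gamma_0$ is $(n-1)$-representation infinite and $\Gamma$ is its $n$-preprojective algebra.

\subsection{Skew-group algebras}
For $B = F$ or $B = R$, the algebra $B \ast G$ consists of the sums $\sum_{g \in G} b_g g$ with $b_g \in B$, multiplied by the rule $gb = g(b)g$. We recall its description from \cite[Sections 2.4 and 3]{BSW}.

Write $S = \CC G$. Then $F \ast G$ is the tensor algebra over $S$ of the bimodule $V \otimes S$. Choose one primitive idempotent $e_i \in S$ for each irreducible representation $U_i \simeq Se_i$, and let $e = \sum_i e_i$, so that $SeS = S$. The \emph{McKay quiver} $Q = Q_G$ has these indices $i$ as its vertices. Its arrows $i \to j$ are an arbitrarily chosen basis of
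\[ e_i (V \otimes S) e_j \simeq \Hom_G(U_i, V \otimes U_j). \]
We then have
\[ e(F \ast G)e = \CC Q \qquad \text{and} \qquad e(R \ast G)e = \CC Q/I, \]
and the second algebra is Koszul with respect to length. Since $G \leq \SL(V)$, the element
\[ w = \sum_{\sigma \in \mathfrak{S}_n} \sgn(\sigma)\, x_{\sigma(1)} \cdots x_{\sigma(n)} \in F \]
commutes with $S$. The \emph{superpotential} $\omega = ewe = ew$ is a linear combination of cycles of length $n$, and its derivatives of order $n-2$ generate $I$.

\subsection{Higher preprojective cuts}
We use the same notion of a cut as \cite{DG}.

\begin{Def}
An \emph{$n$-preprojective cut} of $R \ast G$ is an $n$-preprojective grading of $\CC Q/I$ in which every vertex has degree $0$ and every arrow has degree $0$ or $1$.
\end{Def}

The Gorenstein parameter can be read off from $\omega$. This is well known, see \cite[Corollary 4.7]{Giovannini} and \cite[Proposition 3.14]{DGA}.

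\begin{Pro}\label{Pro: potential}
Grade $\CC Q$ by giving each vertex degree $0$ and each arrow degree $0$ or $1$. The following are equivalent.
\begin{enumerate}
\item The superpotential $\omega$ is homogeneous of degree $1$.
\item The ideal $I$ is homogeneous, and $\Gamma = \CC Q/I$ is bimodule $n$-Calabi-Yau of Gorenstein parameter $1$.
\end{enumerate}
\end{Pro}

\begin{proof}
That (1) implies (2) is \cite[Corollary 4.7]{Giovannini}. The reason is that the self-duality of the Koszul bimodule resolution found in \cite{BSW} is contraction with $\omega$, so it shifts degrees by $\deg \omega$.

Assume (2), and put $k = \CC Q_0$. Applying $k \otimes_\Gamma - \otimes_\Gamma k$ to \eqref{Eq: CY} gives $\Tor_n^\Gamma(k,k) \simeq \Hom_\CC(k, \CC)(-1)$, which lies in degree $1$. The Koszul complex is built from the arrows and the quadratic relations, so it respects degrees. It identifies $\Tor_n^\Gamma(k,k)$ with the graded subspace $e(\bigwedge^n V \otimes S)e = k\omega$ of $\CC Q$. Hence $\omega$ has degree $1$.
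\end{proof}

\section{Irreducible groups}\label{Sec: Irreducible}

\subsection{Constructing a cut}
This direction holds whether or not $V$ is irreducible.

\begin{Lem}\label{Lem: existence}
If $z \in G$, then $R \ast G$ admits an $n$-preprojective cut.
\end{Lem}

\begin{proof}
The central element $z$ acts on $U_i$ by a scalar $\zeta^{-\ell(i)}$ with $0 \leq \ell(i) < n$. If there is an arrow $i \to j$, then $U_i$ is a summand of $V \otimes U_j$, so $\ell(j) \equiv \ell(i) + 1 \pmod n$. Give this arrow degree $1$ if $\ell(i) = n-1$, and degree $0$ otherwise. A path of length $m$ from $i$ to $j$ then has degree
\begin{equation}\label{Eq: degree}
\frac{m + \ell(i) - \ell(j)}{n}.
\end{equation}
Thus there are finitely many paths of each degree, and all cycles of length $n$ have degree $1$. In particular $\omega$ has degree $1$, and Proposition~\ref{Pro: potential} applies.
\end{proof}

\subsection{The degree of an invariant}
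For the converse, we first move the cut from the quiver back to the skew-group algebra.

\begin{Lem}\label{Lem: lift}
A cut extends to a grading of $F \ast G$ in which $S$ has degree $0$, the subspace $V \otimes S$ is graded, and $w$ has degree $1$. This grading descends to $R \ast G$.
\end{Lem}

\begin{proof}
Since $SeS = S$, the functor $X \mapsto eXe$ is an equivalence from $S$-bimodules to $eSe$-bimodules, and $X = S(eXe)S$. Hence the decomposition of $e(V \otimes S)e$ into the spans of the arrows of degree $0$ and of degree $1$ comes from a decomposition of the $S$-bimodule $V \otimes S$. This grades its tensor algebra $F \ast G$, with $S$ in degree $0$. The kernel of $F \ast G \to R \ast G$ is $SIS$, which is homogeneous. Finally, $w \in SeSw = S \omega S$ has degree $1$ by Proposition~\ref{Pro: potential}.
\end{proof}

Most elements of $F$ and $R$ need not be homogeneous for this grading. The key observation is that those which are have no choice of degree.

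\begin{Lem}\label{Lem: key}
Suppose that $V$ is irreducible and that a cut is given, and grade $R \ast G$ as in Lemma~\ref{Lem: lift}. If a non-zero $f \in R$ is homogeneous of length $m$ and of degree $d$, then $m = nd$.
\end{Lem}

\begin{proof}
Let $B$ be $F$ or $R$. Let $\delta$ be the derivation of $B \ast G$ that multiplies each homogeneous element by its degree. It vanishes on $G$ and preserves length. Let $\pi \colon B \ast G \to B$ send $\sum_g b_g g$ to $b_1$. For $a,b \in B$, $u \in B \ast G$ and $h \in G$ we have
\[ \pi(aub) = a\,\pi(u)\,b \qquad \text{and} \qquad \pi(huh^{-1}) = h(\pi(u)). \]
By the first identity, $\pi\delta$ restricts to a derivation of $B$. By the second,
\[ \pi\delta(h(b)) = \pi\delta(hbh^{-1}) = \pi(h\,\delta(b)\,h^{-1}) = h(\pi\delta(b)). \]
So $\pi\delta$ restricts to an endomorphism of the representation $V$, the same one for both choices of $B$. By Schur's lemma, it is a scalar $\lambda$. The Leibniz rule now gives
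\[ \pi\delta(b) = \lambda l\, b \qquad \text{for all $b \in B$ of length $l$}. \]
For $b = w \in F$ the left side is $w$, so $\lambda = 1/n$. For $b = f \in R$ the left side is $d \cdot f$, so $d = m/n$.
\end{proof}

\begin{Theo}\label{Theo: irreducible}
Suppose that $V$ is an irreducible representation of $G$. Then $R \ast G$ admits an $n$-preprojective cut if and only if $z \in G$.
\end{Theo}

\begin{proof}
One direction is Lemma~\ref{Lem: existence}. For the other, suppose that a cut exists. By Lemma~\ref{Lem: lift}, length and degree form a $\mathbb{Z}^2$-grading of $R \ast G$, so the center of $R \ast G$ is spanned by elements that are homogeneous for both. This center is $R^G$: an element $\sum_g f_g g$ commutes with every $v \in V$ exactly when all $f_g \cdot (g(v) - v)$ vanish, that is, when $f_g = 0$ for $g \neq 1$, and it then commutes with $G$ exactly when $f_1 \in R^G$. By Lemma~\ref{Lem: key}, the ring $R^G$ is therefore spanned by elements of length divisible by $n$. In other words, $z$ fixes $R^G$ pointwise.

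For $v \in V$, the polynomial $\prod_{g \in G} (X - g(v)) \in R^G[X]$ has the root $v$, and hence also the root $z(v)$. So $z(v) = g(v)$ for some $g \in G$. Thus $V$ is the union of the finitely many subspaces $\Ker(z-g)$. One of them must equal $V$, which means that $z \in G$.
\end{proof}

\section{Types (C) and (D)}\label{Sec: C and D}
Now let $n = 3$, and consider the matrices
\[ t = \left( \begin{smallmatrix} 0 & 0 & 1 \\ 1 & 0 & 0 \\ 0 & 1 & 0 \end{smallmatrix} \right), \qquad
r = \left( \begin{smallmatrix} 0 & \alpha & 0 \\ \beta & 0 & 0 \\ 0 & 0 & \gamma \end{smallmatrix} \right) \quad \text{with } \alpha\beta\gamma = -1. \]
As in \cite{DG}, a group of \emph{type (C)} or \emph{type (D)} is a finite subgroup of $\SL_3(\CC)$ that acts irreducibly on $\CC^3$ and has the form $\langle A, t \rangle$ or $\langle A, t, r \rangle$, respectively, where $A$ is a non-trivial group of diagonal matrices.

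\subsection{The group structure}
Such a group $G$ consists of monomial matrices, so it maps to $\mathfrak{S}_3$. The image is $C_3$ in type (C) and $\mathfrak{S}_3$ in type (D). The kernel is the abelian group $N$ of diagonal matrices in $G$. In the next proof, the involution $s$ is taken from \cite[Section 4.1]{DG}. A counting argument for $|N|$ modulo $3$ appears already in \cite{Ito}.

\begin{Lem}\label{Lem: group}
Let $G$ be of type (C) or (D). Then $N$ has a complement $K$ in $G$. Furthermore, $3 \mid |N|$ if and only if $z \in G$.
\end{Lem}

\begin{proof}
In type (C), take $K = \langle t \rangle$. In type (D), let
\[ s = (t r^2 t^{-1})\, r = \diag(\gamma^2, \alpha\beta, \alpha\beta)\, r. \]
This matrix has the same shape as $r$, with corner entry $\alpha\beta\gamma = -1$. As $\det s = 1$, its other two non-zero entries are mutually inverse, so $s^2 = 1$. The involutions $s$ and $s' = tst^{-1}$ lie over distinct transpositions, so $ss'$ lies over a $3$-cycle. The cube of such a monomial matrix is its determinant times the identity, so $(ss')^3 = 1$. Hence $K = \langle s, s' \rangle$ has order at most $6$. It maps onto $\mathfrak{S}_3$, so it is a complement.

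Conjugation by $t$ permutes the diagonal entries of the elements of $N$ cyclically. Its fixed points are the scalar matrices in $G$, and its other orbits have size $3$. There are three scalar matrices in $G$ if $z \in G$, and there is one otherwise. Accordingly, $|N|$ is congruent to $0$ or to $1$ modulo $3$.
\end{proof}

\subsection{The cuts}
The theorem of Dramburg and Gasanova now follows.

\begin{Theo}\label{Theo: classification}
Let $G \leq \SL_3(\CC)$ be of type (C) or (D). Then $G = N \rtimes K$ with $N$ abelian and with $K \simeq C_3$ or $K \simeq \mathfrak{S}_3$, respectively, and the following are equivalent.
\begin{enumerate}
\item The algebra $R \ast G$ admits a $3$-preprojective cut.
\item The order of $N$ is divisible by $3$.
\item The order of $G$ is divisible by $9$.
\end{enumerate}
\end{Theo}

\begin{proof}
The decomposition is given by Lemma~\ref{Lem: group}. By Theorem~\ref{Theo: irreducible} and Lemma~\ref{Lem: group}, each of (1) and (2) is equivalent to $z \in G$. Since $|G|$ is $3|N|$ or $6|N|$, conditions (2) and (3) are equivalent.
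\end{proof}

\begin{Rem}
The proof also describes the resulting $2$-representation infinite algebra. By \eqref{Eq: degree}, a path from $i$ to $j$ has degree $0$ exactly when its length is $\ell(j) - \ell(i)$. So the degree $0$ part of the cut is
\[ \bigoplus_{\ell(i) \leq \ell(j)} \Hom_G\bigl(U_i,\ \Sym^{\ell(j) - \ell(i)}(V) \otimes U_j\bigr), \]
with multiplication induced from that of polynomials. In particular, the levels seen in the examples of \cite{DG} record the action of $z$.
\end{Rem}

We close by revisiting some groups from \cite{DG, Dramburg}.

\begin{Exp}
The group $\langle \diag(\zeta, \zeta^2, 1), t \rangle$ has order $27$ and contains $z$. Its nine linear characters have level $\ell = 0$, the dual of $V$ has level $1$, and $V$ has level $2$. The cut consists of the nine arrows from $V$ to the linear characters.

The group $\langle \diag(-1,-1,1), t \rangle$ of order $12$ fixes $x_1^2 + x_2^2 + x_3^2$. So does the group of all signed permutation matrices of determinant $1$, which is the group $\mathfrak{S}_4$ treated separately in \cite{DG}. Neither has a cut, since an invariant of length $2$ would need to have degree $2/3$.
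\end{Exp}

\begin{Exp}
The exceptional groups of types (E) to (L) are irreducible as well. Those of types (H) and (I) are simple of orders $60$ and $168$, so they do not contain $z$. The other six contain $z$, as one sees from the list in \cite{YauYu}. By Theorem~\ref{Theo: irreducible}, exactly these six admit a cut. This recovers the result that was obtained in \cite{Dramburg} by computing the eight McKay quivers.
\end{Exp}

\end{document}
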